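\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Lo}{\mathrel{\mathcal L}}
\newcommand{\Ro}{\mathrel{\mathcal R}}
\newcommand{\Jo}{\mathrel{\mathcal J}}
\newcommand{\Do}{\mathrel{\mathcal D}}
\newcommand{\lL}{<_{\mathcal L}}
\newcommand{\hJ}{h_{\mathcal J}}
\newcommand{\Rh}{\mathrm{Rh}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\oo}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\p}{\varphi}
\newcommand{\la}{\lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The exact range of the holonomy embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\small
2020 Mathematics Subject Classification: 20M10, 20M20, 20M30, 20M35
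\end{center}

\begin{abstract}
The Rhodes expansion of a semigroup $M$ embeds, with the Zeiger property,
in a wreath product of permutation-reset monoids over a linear order if
and only if $M$ has no bicyclic subsemigroup. The factors consist of full
transformations, and their groups are maximal subgroups of $M$. We also
characterize the finitely generated semigroups for which a sequence of
finite factors suffices. For finite $\mathcal J$-above semigroups we halve
the number of factors used by Rhodes and Silva, and show that the new
bound is optimal.
\end{abstract}

\section{Introduction}

This paper determines how far the main theorem of Rhodes and Silva
\cite[Theorem 8.21]{RS} extends, and sharpens its conclusion. That theorem
concerns a finite $\mathcal J$-above semigroup $M$ generated by $Y$. It
embeds the Rhodes expansion $\Rh_Y(M^I)$, with the Zeiger property, in a
wreath product of $2h+2$ monoids of permutations and partial constants,
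where $h\le\omega$ is the $\mathcal J$-height of $M^I$. The factors are
finite if $Y$ is. The method goes back to \cite{Zei,Til,Rho}; see
\cite{RSS} for a later treatment of the finite case. To our knowledge, the
widest class for which the Rhodes expansion itself has been embedded is
that of stable semigroups. This is due to Elston and Nehaniv \cite{EN},
who use a generalized wreath product of permutation-reset semigroups with
a zero adjoined. Arbitrary semigroups have been treated by expanding them
further \cite{HLR,EN,RS}.

We show that stability is unnecessary, and that the bicyclic monoid is the
only obstruction (Theorem \ref{main}). Neither partial maps nor adjoined
zeros are needed. The embedding can be taken with at most $\omega$
factors, all finite, exactly under the condition given in Theorem
\ref{finite}. Under the hypotheses of \cite{RS} we use $h+1$ factors and
recover the length function of the Holonomy Theorem (Corollary \ref{fja}).
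This bound is the best possible in terms of $h$ (Proposition \ref{worst}),
and Theorem \ref{regular} gives the least number of factors for each
regular semigroup. We do not determine that number for each non-regular
semigroup.

The Zeiger encoding is taken from \cite[Section 7]{RS}. We add two devices
to it. First, the non-regular terms of an $\mathcal L$-chain are assigned
levels according to the $\mathcal R$-order of the expansion, so that the
levels need not increase along the chain. Second, every sequence of
letters is decoded, whether or not it encodes a chain. This is what yields
full transformations.

\section{Wreath products over linear orders}

Transformations are written on the right. Let $\Lambda$ be a linearly
ordered set, whose elements we call \emph{levels}. For each
$\la\in\Lambda$, let $X_\la$ be a set of \emph{letters} containing a
\emph{blank} $\diamond$, and let $G_\la$ be a group of permutations of
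$X_\la$. The \emph{permutation-reset monoid} $M_\la$ consists of $G_\la$
and all constant maps of $X_\la$. Let $X$ be the set of sequences in
$\prod_\la X_\la$ with finitely many non-blank letters. The \emph{wreath
product} of the $M_\la$ is the monoid of all maps $\p:X\to X$ of the form
\[
(x\p)_\la=x_\la\,\p_{x,\la},
\]
where the \emph{local map} $\p_{x,\la}\in M_\la$ depends only on the
letters $x_\mu$ with $\mu<\la$. For groups, such products go back to Hall
\cite{Hal}. We have
\begin{equation}\label{comp}
(\p\psi)_{x,\la}=\p_{x,\la}\,\psi_{x\p,\la}.
\end{equation}
For finite $\Lambda$ this is the usual wreath product, and for
$\Lambda=\omega$ it is a submonoid of the usual one. When $\Lambda$ is
well ordered, our non-embedding proofs apply unchanged with
$X=\prod_\la X_\la$.

We say that $\p$ has the \emph{Zeiger property} if
\[
\p_{x,\la}\text{ is not constant}\quad\Longrightarrow\quad
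\p_{x,\mu}=\Id\text{ for all }\mu>\la
\]
(compare \cite{HH}). It has the \emph{weak Zeiger property} if this is
required only when $\p_{x,\la}$ is a permutation different from $\Id$. The
property used in \cite{RS}, which is imposed at even levels only, lies
between these two. A \emph{(weak) Zeiger embedding over $\Lambda$} is an
injective semigroup homomorphism into a wreath product as above, all of
whose values have the (weak) Zeiger property.

\section{The Rhodes expansion}

We refer to \cite{CP} for Green's relations and Sch\"utzenberger groups.
Throughout, $M$ is a semigroup generated by $Y\subseteq M$, and $N=M^I$ is
obtained by adjoining a new identity $I$. If $K$ is an $\mathcal L$-class
of $N$ and $t\in N$, then $K\cdot t$ is the $\mathcal L$-class containing
$Kt$. We say that $t$ \emph{keeps} $m$ if $mt\Ro m$. Thus $st$ keeps $m$
if and only if $s$ keeps $m$ and $t$ keeps $ms$. The following form of
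Green's Lemma will be used constantly.

\begin{lemma}\label{green}
If $t$ keeps $m$, then $t$ keeps every element of $Nm$, and $n\mapsto nt$
is a bijection $Nm\to Nmt$ commuting with left multiplications. In
particular, it preserves and reflects $\le_{\mathcal L}$.
\end{lemma}

\begin{proof}
If $mtt'=m$, then $ntt'=n$ for all $n\in Nm$.
\end{proof}

We may therefore speak of $t$ keeping an $\mathcal L$-class.

The Rhodes expansion $\Rh(N)$ is the monoid of chains
\[
\sigma=(m_k\lL\dots\lL m_1\lL m_0=I).
\]
If $\tau=(t_p\lL\dots\lL t_0)$ and $t=t_p$, then $\sigma\tau$ is obtained
from the list
\[
m_kt,\ \dots,\ m_0t,\ t_{p-1},\ \dots,\ t_0
\]
by retaining the leftmost entry in each $\mathcal L$-class \cite{Til,BR}.
We write $S=\Rh_Y(N)$ for the submonoid generated by the chains
$(y\lL I)$ with $y\in Y$. The map $\sigma\mapsto\oo\sigma=m_k$ is a
morphism from $S$ onto $N$, and $\wh m$ denotes any \emph{lift} of $m$ to
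$S$. We put $\sigma_i=(m_i\lL\dots\lL m_0)$.

\begin{lemma}\label{left}
Let $\sigma=(m_k\lL\dots\lL m_0)$.
\begin{itemize}
\item[(i)] $\sigma\in S$ if and only if, for each $i<k$, $m_{i+1}$ is
$\mathcal L$-equivalent to an element of $Ym_i$.
\item[(ii)] If $\sigma\in S$, then $S\sigma$ consists of the chains in $S$
of the form $(\dots m_k'\lL m_{k-1}\lL\dots\lL m_0)$ with $m'_k\Lo m_k$.
\item[(iii)] If $\xi,\sigma\in S$ and $\oo{\xi\sigma}=\oo\sigma$, then
$\xi\sigma=\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Left multiplication by $(y\lL I)$ appends $ym_k$ if $ym_k\lL m_k$, and
replaces $m_k$ by $ym_k$ otherwise. Iterating the second operation, we can
replace $m_k$ by any element of its $\mathcal L$-class. All three claims
follow.
\end{proof}

By (iii), lifts of idempotents are idempotents and lifts of right zeros
are right zeros. Part (i) of the next lemma has an analogue for the
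Karnofsky--Rhodes expansion in \cite{RSS}. Part (ii) is a version of the
familiar aperiodicity of right stabilizers in Rhodes expansions.

\begin{lemma}\label{reg}
Let $\sigma,\tau\in S$.
\begin{itemize}
\item[(i)] If $\oo\sigma$ is regular and
$\oo\sigma\le_{\mathcal J}\oo\tau$, then $\sigma\le_{\mathcal J}\tau$.
\item[(ii)] $\sigma\tau\Ro\sigma$ if and only if $\oo\tau$ keeps some
regular term of $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\sigma=(m_k\lL\dots\lL m_0)$ and $t=\oo\tau$.

(i) If $m_k=m_kzm_k$ and $m_k=atb$, then
$\sigma=\wh a\tau\wh b\,\wh z\sigma$ by Lemma \ref{left}(iii).

(ii) If $m_j=m_jzm_j$ and $m_jtu=m_j$, then likewise
$\sigma_j=\sigma_j\tau\wh u\,\wh z\sigma_j$. Since $\sigma\in S\sigma_j$,
we get $\sigma\tau\Ro\sigma$.

Conversely, let $\sigma\rho=\sigma$ with $\rho\in\tau S$, and put
$r=\oo\rho$. Since $\sigma\in S\rho^n$, every power $r^n$ is
$\mathcal L$-equivalent to a term of $\sigma$. These powers descend in the
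$\mathcal L$-order, so $r^n\Lo r^{n+1}\Lo m_j$ for some $n\ge1$ and some
$j$. Hence $m_jr\Lo m_j$. The $k-j$ terms of $\sigma\rho=\sigma$ lying
strictly below $m_j$ must occur among $m_kr,\dots,m_{j+1}r$, so they are
all of these. Thus $m_jr$ is the leftmost entry of its $\mathcal L$-class
in the list defining $\sigma\rho$, and $m_jr=m_j$. As $r^n\in Nm_j$, we
obtain $r^{n+1}=r^n$. So $r^n$ is idempotent and $m_j$ is regular.
Finally, $t$ keeps $m_j$ because $r$ does.
\end{proof}

A $\mathcal J$-class $J$ of $N$ is \emph{stable} if, for all $m\in J$ and
$t\in N$, $mt\in J$ implies $mt\Ro m$ and $tm\in J$ implies $tm\Lo m$. We
call $M$ stable if all these classes are. Recall that $M$ has a bicyclic
subsemigroup if and only if $ab=e\ne ba$ for some idempotent $e\in M$ and
some $a,b\in eMe$ \cite[Lemma 1.31]{CP}. The next fact is classical.

\begin{lemma}\label{stable}
If $M$ has no bicyclic subsemigroup, then every $\mathcal J$-class $J$ of
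$N$ containing an idempotent $e$ is stable and is a single
$\mathcal D$-class.
\end{lemma}

\begin{proof}
Let $m=uev\in J$ and $e=amb$. Then $(eaue)(evbe)=e$, and so
$(evbe)(eaue)=e$. Hence $ev\Ro e$ and $ue\Lo e$, which gives
$m\Lo ev\Ro e$. If $mt\in J$, the same argument gives $evt\Ro e\Ro ev$,
whence $mt\Ro m$. The other implication is dual.
\end{proof}

\section{Scales and nodes}

Let $A\subseteq N$ be a union of $\mathcal D$-classes containing all
regular elements. We call the elements of $A$ \emph{anchors}, and say that
$\tau$ \emph{carries} $\sigma$ if $\oo\tau$ keeps some anchor among the
terms of $\sigma$. A \emph{scale} consists of $A$ and a map $g$ from $S$
onto a linear order $\Lambda$ such that:
\begin{itemize}
\item[(S1)] if $\oo\sigma\in A$ and $\oo\sigma\Do\oo\tau$, then
$g(\sigma)=g(\tau)$;
\item[(S2)] if $\sigma=(m_k\lL\dots\lL m_0)$, $i<k$, and $m_i$ or $m_k$ is
an anchor, then $g(\sigma_i)<g(\sigma)$;
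\item[(S3)] $g(\sigma)\le g(\sigma\tau)$, with equality if and only if
$\tau$ carries $\sigma$.
\end{itemize}
By (S1), each $\mathcal L$-class or $\mathcal D$-class $C$ of anchors has
a well defined level $g(C)$. By (S3), $g(\{I\})$ is the least level. We
fix a scale in this section and the next, and always write $s=\oo\sigma$
and $t=\oo\tau$.

A \emph{node} is a list $v=(K,m_k,\dots,m_0)$ of one of two kinds:
\begin{itemize}
\item $K$ is a new symbol $*$, and $(m_k\lL\dots\lL m_0)\in S$;
\item $K$ is an $\mathcal L$-class, and $(m\lL m_k\lL\dots\lL m_0)\in S$
for $m\in K$.
\end{itemize}
The second kind includes the \emph{root} $o=(\{I\})$, with $k=-1$. We call
$K$ the \emph{tip} of $v$. The \emph{classes} of $v$ are
$L_{m_0},\dots,L_{m_k}$, together with $K$ if $K\ne*$. For $v\neq o$ we
put $v^\flat=(m_k\lL\dots\lL m_0)$ and $g(v)=g(v^\flat)$. We regard $g(o)$
as smaller than every level. The proper \emph{ancestors} of $v$ are the
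nodes $(L_{m_{i+1}},m_i,\dots,m_0)$ with $-1\le i<k$, and the longest of
them is the \emph{father} of $v$. We write $u\le v$ if $u=v$ or $u$ is a
proper ancestor of $v$.

By Lemma \ref{left}(ii), the nodes correspond to the elements and the
$\mathcal L$-classes of $S$. Hence $S$ acts on them on the right.
Explicitly, $v\tau$ is obtained from
\begin{equation}\label{act}
K\cdot t,\ m_kt,\ \dots,\ m_0t,\ t_{p-1},\ \dots,\ t_0
\end{equation}
by retaining the leftmost entry in each $\mathcal L$-class. Here
$*\cdot t=*$, and a class $K\cdot t$ counts as an entry lying in itself.

Let $v_{<\la}$ (respectively $v_{\le\la}$) be the largest $u\le v$ with
$g(u)<\la$ (respectively $g(u)\le\la$). Note that $g$ need not be monotone
on the ancestors of $v$.

\begin{lemma}\label{anc}
\begin{itemize}
\item[(i)] If $u\le v$, then $u\tau\le v\tau$.
\item[(ii)] If $w\le v\tau$, then either $w\le o\tau$, or $w=u\tau$ and
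$w^\flat=u^\flat\tau$ for some $u$ with $o<u\le v$.
\item[(iii)] $(v\tau)_{\le\la}=(v_{\le\la}\tau)_{\le\la}$ and
$(v\tau)_{<\la}=(v_{<\la}\tau)_{<\la}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is read off from (\ref{act}). For (ii), let $w\ne o$. The
leftmost term of $w^\flat$ is a retained entry of (\ref{act}). If it is
some $t_j$ with $j<p$, then $w\le o\tau$. If it is $m_it$, take the node
$u\le v$ with $u^\flat=(m_i\lL\dots\lL m_0)$.

For (iii), let $w=(v\tau)_{\le\la}$. By (ii) and (S3), $w\le u\tau$ for
some $u\le v$ with $g(u)\le\la$. Hence $w\le v_{\le\la}\tau\le v\tau$,
which gives the first equality. The second is proved in the same way.
\end{proof}

Let $g(v)<\la$. We say that $\tau$ is \emph{active at $(v,\la)$} if $t$
keeps some class $C\subseteq A$ of $v$ with $g(C)\le\la$. In that case $t$
also keeps the tip of $v$, unless the tip is $*$.

\begin{lemma}\label{active}
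Let $g(v)<\la$.
\begin{itemize}
\item[(i)] If $\tau$ is active at $(v,\la)$, then $g(v\tau)<\la$, and
$w\mapsto w\tau$ is an order isomorphism from $\{w: w>v\}$ onto
$\{w: w>v\tau\}$ which preserves levels.
\item[(ii)] $\sigma\tau$ is active at $(v,\la)$ if and only if $\sigma$ is
active at $(v,\la)$ and $\tau$ is active at $(v\sigma,\la)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v=(K,m_k,\dots,m_0)$, and let $C$ be as in the definition. If
$C\ne K$, then $(v\tau)^\flat=v^\flat\tau$ and $\tau$ carries $v^\flat$,
so $g(v\tau)=g(v)$. If $C=K$, then $g(v\tau)<g(K\cdot t)=g(K)\le\la$ by
(S2).

If $K=*$, both sets are empty. Otherwise a node $w>v$ has the form
$(K',n_j,\dots,n_1,m_k,\dots,m_0)$ with $n_1\in K$. By Lemma \ref{green},
$w\tau$ is obtained from $v\tau$ by replacing its tip by
$K'\cdot t,n_jt,\dots,n_1t$. By Lemmas \ref{green} and \ref{left}(i), this
gives an order isomorphism. Levels are preserved because
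$(w\tau)^\flat=w^\flat\tau$ and $\tau$ carries $w^\flat$.

(ii) If $st$ keeps a class $C$ of $v$, then $s$ keeps $C$ and $t$ keeps
$C\cdot s$. The latter is a class of $v\sigma$ in the same
$\mathcal D$-class as $C$. This proves one implication.

Conversely, let $C$ and $C'$ witness that $\sigma$ and $\tau$ are active.
If $C'\ge_{\mathcal L}C\cdot s$, then $t$ keeps $C\cdot s$, so $st$ keeps
$C$. Otherwise $C'=C''\cdot s$ for a class $C''\lL C$ of $v$. Since $s$
keeps $C''$, this class consists of anchors and $g(C'')=g(C')$. Moreover,
$st$ keeps $C''$.
\end{proof}

\section{From scales to wreath products}

Choose a representative of each $\mathcal R$-class of $N$. For $m\in N$,
choose $m^*$ so that $mm^*$ is the representative of $R_m$. Then $m^*$
keeps $m$, and
\begin{equation}\label{Z}
(nt)(mt)^*=nm^*\qquad\text{whenever $t$ keeps $m$ and $n\in Nm$.}
\end{equation}
Indeed, if $n=um$, both sides equal $umm^*$.

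In each $\mathcal D$-class $J\subseteq A$ fix an $\mathcal L$-class $L_J$.
For each $\mathcal L$-class $K\subseteq J$, fix $u_K\in N$ keeping $K$
with $K\cdot u_K=L_J$. Let $G_J$ be the group of permutations of $L_J$
induced by right multiplication by the elements $t$ which keep $L_J$ and
satisfy $L_J\cdot t=L_J$. This is the Sch\"utzenberger group of $J$. If
$J$ is regular, it is isomorphic to the maximal subgroups contained in
$J$.

For a node $v=(K,m_k,\dots,m_0)$ with $K\subseteq J\subseteq A$, define a
bijection
\[
\theta_v:K\to L_J,\qquad n\mapsto n\,m_k^*\,u_{K\cdot m_k^*},
\]
taking $\theta_o=\Id$. Both $\theta_v$ and its inverse are right
multiplications, and they preserve $\mathcal R$-classes. If $t$ keeps $K$,
we may therefore define $\gamma(v,\tau)\in G_J$ by
\[
(n\theta_v)\gamma(v,\tau)=(nt)\theta_{v\tau}\qquad(n\in K).
\]
From the definition and from (\ref{Z}), respectively, we get
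\begin{gather}
\gamma(v,\sigma\tau)=\gamma(v,\sigma)\gamma(v\sigma,\tau)
\quad\text{if $st$ keeps $K$},\label{coc}\\
\gamma(v,\tau)=\Id\quad\text{if $t$ keeps $m_k$}.\label{triv}
\end{gather}

Let $w=(K,m_k,\dots,m_0)\ne o$ have father $v$, and let $j$ be the largest
index with $m_j\in A$. The \emph{label} of $w$ is
\[
\lab(w)=\begin{cases}
(m_k\theta_v,\ K\cdot m_k^*)&\text{if }j=k,\\
[K\cdot m_j^*,\ m_km_j^*,\ \dots,\ m_{j+1}m_j^*]&\text{if }j<k.
\end{cases}
\]
We call these labels \emph{round} and \emph{square}, respectively. The
alphabet $X_\la$ is the disjoint union of $\{\diamond\}$, the set of
square labels of nodes of level $\la$, and the sets
\[
X_J=\{(n,Q): n\in L_J,\ Q=*\text{ or }Q=L_{ynn^*}\text{ with }y\in Y,\
ynn^*\lL nn^*\},
\]
where $J$ ranges over the $\mathcal D$-classes of anchors of level $\la$.
By Lemma \ref{green}, $X_\la$ contains the labels of all nodes of level
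$\la$. The group $G_J$ preserves $nn^*$, so it acts faithfully on $X_J$
through the first component. We let it fix all other letters, and put
\[
G_\la=\bigoplus_{J\subseteq A,\ g(J)=\la}G_J .
\]

A \emph{$\la$-successor} of $v$ is a node $w$ with $g(w)=\la$ and
$w_{<\la}=v$. For every node $v$, the node $v_{\le\la}$ either equals
$v_{<\la}$ or is a $\la$-successor of it. We define the \emph{code}
$c(v)\in X$ by $c(v)_\la=\diamond$ in the first case and
$c(v)_\la=\lab(v_{\le\la})$ in the second.

\begin{lemma}\label{succ}
Let $w$ be a $\la$-successor of $v$. If $\lab(w)$ is round, then $v$ is
the father of $w$, and the tip of $v$ is a class of anchors of level
$\la$. If $\lab(w)$ is square, then the tip of $v$ is not a class of
anchors, and $v^\flat$ and $w^\flat$ have the same leftmost anchor. In
both cases $w$ is determined by $v$ and $\lab(w)$.
\end{lemma}

\begin{proof}
Let $w=(K,m_k,\dots,m_0)$ and let $j$ be as above. If $j=k$, the father of
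$w$ has level less than $\la$ by (S2). If $j<k$, the same holds for the
ancestor $u$ with $u^\flat=(m_j\lL\dots\lL m_0)$, and so $u\le v<w$. This
proves the first two claims. The last one follows, because $\theta_v$ is
injective and right multiplication by $m_j^*$ is injective on $Nm_j$ and
on the set of its $\mathcal L$-classes.
\end{proof}

For $g(v)<\la$ and $\tau\in S$, define $\tau_{v,\la}\in M_\la$ as follows.
\begin{itemize}
\item If $\tau$ is not active at $(v,\la)$, then $\tau_{v,\la}$ is the
constant map with value $c(v\tau)_\la$.
\item If $\tau$ is active at $(v,\la)$, then $\tau_{v,\la}=\gamma(v,\tau)$
when the tip of $v$ is a class of anchors of level $\la$, and
$\tau_{v,\la}=\Id$ otherwise.
\end{itemize}

\begin{lemma}\label{local}
\begin{itemize}
\item[(i)] If $\tau$ is active at $(v,\la)$, then $w\mapsto w\tau$ is a
bijection from the $\la$-successors of $v$ onto those of $v\tau$, and
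$\lab(w\tau)=\lab(w)\tau_{v,\la}$.
\item[(ii)] $c(v\tau)_\la=c(v)_\la\,\tau_{v_{<\la},\la}$ for every node
$v$.
\item[(iii)] If $g(v)<\la$, then
$(\sigma\tau)_{v,\la}=\sigma_{v,\la}\,\tau_{(v\sigma)_{<\la},\la}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The bijection comes from Lemma \ref{active}(i). Let
$w=(K,m_k,\dots,m_0)$ be a $\la$-successor of $v$, and apply Lemma
\ref{succ}. If its label is round, then by (\ref{Z})
\[
\lab(w\tau)=\bigl((m_kt)\theta_{v\tau},\ K\cdot t(m_kt)^*\bigr)
=\bigl(m_k\theta_v\gamma(v,\tau),\ K\cdot m_k^*\bigr).
\]
If its label is square, the class witnessing activity is not the tip of
$v$, so $t$ keeps the leftmost anchor $m_j$. Then
$w\tau=(K\cdot t,m_kt,\dots,m_jt,\dots)$ has leftmost anchor $m_jt$, and
(\ref{Z}) gives $\lab(w\tau)=\lab(w)$.

(ii) Put $u=v_{<\la}$ and $w=v_{\le\la}$. By Lemma \ref{anc}(iii),
$c(v\tau)_\la=c(w\tau)_\la$. Suppose that $\tau$ is active at $(u,\la)$.
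If $w\ne u$, we apply (i). If $w=u$, both sides are blank, since
$g(u\tau)<\la$.

Suppose now that $\tau$ is not active at $(u,\la)$. It suffices to show
that $z=(w\tau)_{\le\la}$ satisfies $z\le u\tau$, for then
$z=(u\tau)_{\le\la}$. By Lemma \ref{anc}(ii), we may assume that $z=q\tau$
and $z^\flat=q^\flat\tau$ with $o<q\le w$. If $g(q)<\la$, then $q\le u$
and we are done. Otherwise (S3) gives $g(q)=g(z)=\la$, and $t$ keeps an
anchor $m$ of $q^\flat$. By (S2), $g(L_m)\le\la$, and the ancestor of $q$
with tip $L_m$ has level less than $\la$. So $L_m$ is a class of $u$ and
$\tau$ is active at $(u,\la)$, a contradiction.

(iii) If $\sigma\tau$ is active at $(v,\la)$, use Lemma \ref{active} and
(\ref{coc}), noting that the tips of $v$ and $v\sigma$ are both $*$ or lie
in one $\mathcal D$-class. Otherwise both sides are constant, by Lemma
\ref{active}(ii). By (ii), both send $c(v)_\la$ to $c(v\sigma\tau)_\la$.
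\end{proof}

We now decode arbitrary sequences.

\begin{lemma}\label{decode}
For every $x\in X$ there is a unique node $v=\nu(x)$ such that, for each
$\la$,
\begin{itemize}
\item[(D)] either $x_\la=c(v)_\la$, or $c(v)_\la=\diamond$ and $x_\la$ is
not the label of a $\la$-successor of $v_{<\la}$.
\end{itemize}
Moreover, $\nu(x)_{<\la}$ depends only on the letters $x_\mu$ with
$\mu<\la$.
\end{lemma}

\begin{proof}
Start at $o$ and read the non-blank letters of $x$ in increasing order of
level. On reading $x_\la$, move to the $\la$-successor of the current node
with label $x_\la$ if there is one, and stay otherwise. By Lemma
\ref{succ} there is no ambiguity. Let $v$ be the last node reached. If $w$
is a $\mu$-successor of $u$, then $w_{<\la}=u_{<\la}$ for all $\la\le\mu$.
Hence $v_{<\la}$ and $v_{\le\la}$ are the nodes occupied just before and
just after level $\la$. This gives (D) and the last claim.

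Conversely, let $v$ satisfy (D). The node $v_{<\la}$ equals $v_{\le\mu}$,
where $\mu$ is the last level before $\la$ at which $c(v)$ is not blank,
and it equals $o$ if there is no such level. By induction on the letters
read, the procedure is at $v_{\le\la}$ after reading $x_\la$. So it ends
at $v$.
\end{proof}

In particular $\nu(c(v))=v$, so $c$ is injective.

\begin{theorem}\label{scale}
For every scale $(A,g)$, the formula
\[
(x\p_\tau)_\la=x_\la\,\tau_{\nu(x)_{<\la},\la}
\]
defines a Zeiger embedding $\tau\mapsto\p_\tau$ of $S$ over $\Lambda$,
with groups $G_\la$, which preserves the identity. If $Y$ and
$g^{-1}(\la)$ are finite, then $X_\la$ is finite. If $M$ has right zeros,
they and their lifts alone occupy the greatest level, and this level may
be deleted.
\end{theorem}

\begin{proof}
Let $v=\nu(x)$ and $x'=x\p_\tau$. If $x_\la=c(v)_\la$, or if $\tau$ is not
active at $(v_{<\la},\la)$, then $x'_\la=c(v\tau)_\la$ by Lemma
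\ref{local}(ii). Only finitely many levels remain, so $x'\in X$. At each
of these, $c(v)_\la=\diamond$ and the local map is a permutation fixing
$\diamond$, so $c(v\tau)_\la=\diamond$. By Lemma \ref{local}(i), this
permutation sends the labels of the $\la$-successors of $v_{<\la}$ onto
those of $v_{<\la}\tau=(v\tau)_{<\la}$. Hence $x'_\la$ is not one of the
latter. Thus $x'$ and $v\tau$ satisfy (D), that is,
\[
\nu(x\p_\tau)=\nu(x)\tau .
\]
By Lemma \ref{decode}, $\p_\tau$ lies in the wreath product. The displayed
equality and Lemmas \ref{anc}(iii) and \ref{local}(iii) yield
$\p_\sigma\p_\tau=\p_{\sigma\tau}$. The identity of $S$ is always active
and has trivial local maps. By Lemma \ref{local}(ii), $\p_\tau$ sends
$c(*,I)$ to $c(*,\tau)$, so the homomorphism is injective.

Suppose that the local map of $\p_\tau$ at $(x,\la)$ is not constant. Then
$t$ keeps a class $C\subseteq A$ of $v_{<\la}$ with $g(C)\le\la$. For
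$\mu>\la$, $C$ is also a class of $v_{<\mu}$, so $\tau$ is active at
$(v_{<\mu},\mu)$. If the tip of $v_{<\mu}$ is a class of anchors of level
$\mu$, it differs from $C$, and (\ref{triv}) applies. So the local map at
$(x,\mu)$ is $\Id$ in all cases. This is the Zeiger property.

The finiteness claim holds because at most $|Y|+1$ nodes $v$ have a given
$v^\flat$, and every anchor of level $\la$ has a lift in $g^{-1}(\la)$.

Finally, the right zeros of $M$, if any, form an ideal which is a single
$\mathcal D$-class with trivial $\mathcal L$-classes. Let $\zeta$ lift one
of them, and let $\la=g(\zeta)$. As $\sigma\zeta=\zeta$, (S3) gives
$g(\sigma)\le\la$, with equality only if $\oo\sigma\Ro\oo\zeta$.
Restricting to the levels before $\la$ is a homomorphism and preserves the
Zeiger property. It remains injective, because the letters of $c(*,\tau)$
before $\la$ determine $(*,\tau)_{<\la}$. This node is either $(*,\tau)$
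or $(\{t\},t_{p-1},\dots,t_0)$, and so it determines $\tau$.
\end{proof}

\section{The embedding theorem}

We can now prove our main result.

\begin{theorem}\label{main}
For a semigroup $M$ generated by $Y$, the following are equivalent:
\begin{itemize}
\item[(i)] $M$ has no bicyclic subsemigroup;
\item[(ii)] $\Rh_Y(M^I)$ has a Zeiger embedding over some linear order, in
which each $G_\la$ is trivial or isomorphic to a maximal subgroup of $M$;
\item[(iii)] $\Rh_Y(M^I)$ has a weak Zeiger embedding over some linear
order, with arbitrary groups.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). Let $A$ be the set of regular elements of $N$. By
Lemma \ref{stable}, it is a union of $\mathcal J$-classes. Choose linear
orders on $S/\mathcal J$ and $S/\mathcal R$ extending the reverses of
Green's orders, and put
\[
g(\sigma)=\begin{cases}
(J_\sigma,\bullet)&\text{if $\oo\sigma$ is regular},\\
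(J_\sigma,R_\sigma)&\text{otherwise}.
\end{cases}
\]
The class $J_\sigma$ determines which case occurs, so the image $\Lambda$
of $g$ can be ordered lexicographically. We check that $(A,g)$ is a scale.

Condition (S1) follows from Lemma \ref{reg}(i). In (S2) we have
$\sigma\in S\sigma_i$. If $\sigma\Jo\sigma_i$, then $m_k$ and $m_i$ lie in
one regular $\mathcal J$-class, and $m_k\lL m_i$ contradicts Lemma
\ref{stable}. Hence $g(\sigma_i)<g(\sigma)$.

For (S3), Lemma \ref{reg}(ii) says that $\tau$ carries $\sigma$ if and
only if $\sigma\tau\Ro\sigma$, and in that case $g(\sigma\tau)=g(\sigma)$.
Suppose that $\tau$ does not carry $\sigma$, so that
$\sigma\tau<_{\mathcal R}\sigma$. If $\sigma\tau<_{\mathcal J}\sigma$, the
first component of $g$ increases. If $\sigma\tau\Jo\sigma$, then
$\oo\sigma$ is not regular, since otherwise $\oo\tau$ would keep it by
Lemma \ref{stable}. So the second component increases.

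Each level contains at most one $\mathcal D$-class of anchors, and that
class is regular. Now (ii) follows from Theorem \ref{scale}.

(ii) $\Rightarrow$ (iii) is clear.

(iii) $\Rightarrow$ (i). Suppose that $ab=e\ne ba$, with $e$ idempotent
and $a,b\in eMe$. Put $\epsilon=\wh e$, $\alpha=\epsilon\wh a\epsilon$ and
$\beta=\epsilon\wh b\epsilon$. By Lemma \ref{left}(iii), $\epsilon$ is
idempotent and $\alpha\beta=\epsilon$, while $\beta\alpha\ne\epsilon$.
Identify $S$ with its image in the wreath product. There exists
$x\in X\epsilon$ with $x\beta\alpha\ne x$. Then $x\alpha\ne x$, for
otherwise $x\beta=x\alpha\beta=x$ as well.

Let $\la$ be the first level at which $x$ and $x\alpha$ differ. Both are
fixed by $\epsilon$, so $\epsilon_{x,\la}$ is not constant. The maps
$\epsilon$ and $\alpha$ fix the part of $x$ before $\la$, and hence so
does $\beta$. By (\ref{comp}), $\epsilon_{x,\la}=\Id$, and
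$\alpha_{x,\la}$ and $\beta_{x,\la}$ are mutually inverse permutations.
They differ from $\Id$ by the choice of $\la$. By the weak Zeiger
property, on the sequences agreeing with $x$ before $\la$, the maps
$\alpha$ and $\beta$ change only the letter at level $\la$. Therefore
$x\beta\alpha=x$, a contradiction.
\end{proof}

The last argument applies equally to the partial wreath products of
\cite{RS}, with $x$ a finite word fixed by $\epsilon$ and not by
$\beta\alpha$. Indeed, a local map with two values is there too a total
permutation. So allowing partial constants does not enlarge the class in
Theorem \ref{main}. Nor can all semigroups be reached by giving up the
Zeiger property:

\begin{example}
Let $M$ be the polycyclic monoid, generated as a monoid with zero by
$a_1,a_2,b_1,b_2$ subject to $a_ib_i=1$ and $a_ib_j=0$ for $i\ne j$. Then
$S$ embeds in no wreath product of permutation-reset monoids.

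Suppose that it does. Take $\epsilon=\wh 1$ and lifts
$\alpha_i,\beta_i\in\epsilon S\epsilon$, so that
$\alpha_i\beta_i=\epsilon$ and $\zeta=\alpha_1\beta_2$ is a right zero.
Choose $x\in X\epsilon$ with $x\alpha_1\neq x$, and let $\la$ be the first
level at which $x,x\alpha_1,x\alpha_2$ are not all equal. As above, the
$\alpha_i$ and $\beta_i$ fix the part of $x$ before $\la$, and their local
maps at $(x,\la)$ are permutations. So $\zeta_{x,\la}$ is a permutation,
and $\alpha_i\zeta=\zeta$ forces $(\alpha_i)_{x,\la}=\Id$ for $i=1,2$.
This contradicts the choice of $\la$.
\end{example}

For stable semigroups there are more economical scales. Given distinct
chains $\sigma=(m_k\lL\dots\lL m_0)$ and $\tau=(m'_l\lL\dots\lL m'_0)$, we
follow \cite{RS} in writing $\sigma\wedge_{\mathcal L}\tau=m_r$, where $r$
is largest such that $m_r\Lo m'_r$ and $m_i=m'_i$ for all $i<r$.

\begin{theorem}\label{stab}
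Let $M$ be stable. Let $f$ be a map from $M^I$ onto a linear order
$\Lambda$ which is constant on $\mathcal J$-classes and satisfies
$f(m)>f(n)$ whenever $m<_{\mathcal J}n$. Then $\Rh_Y(M^I)$ has a Zeiger
embedding $\p$ over $\Lambda$ such that:
\begin{itemize}
\item[(i)] $G_\la$ is the direct sum of the Sch\"utzenberger groups of the
$\mathcal J$-classes in $f^{-1}(\la)$, one for each class;
\item[(ii)] for $\sigma\ne\tau$, the first level at which $\p_\sigma$ and
$\p_\tau$ differ is $f(\sigma\wedge_{\mathcal L}\tau)$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $A=N$ and $g(\sigma)=f(\oo\sigma)$. By stability,
$\mathcal D=\mathcal J$, the relation $\lL$ is contained in
$<_{\mathcal J}$, and $f(mt)=f(m)$ if and only if $t$ keeps $m$. So
$(A,g)$ is a scale, and Theorem \ref{scale} gives $\p$ and (i).

For (ii), let $m_r=\sigma\wedge_{\mathcal L}\tau$, $\la=f(m_r)$ and
$v=(L_{m_r},m_{r-1},\dots,m_0)$. Let $\mu<\la$ and $g(u)<\mu$. Every
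element kept by $\oo\sigma$ lies $\mathcal J$-below $m_r$, so $\sigma$ is
not active at $(u,\mu)$. Also $v\le o\sigma\le u\sigma$, and all nodes
$w>v$ have level at least $\la$. Hence $\sigma_{u,\mu}$ is the constant
$c(v)_\mu$. The same holds for $\tau$, so $\p_\sigma$ and $\p_\tau$ agree
before $\la$.

By the maximality of $r$, the nodes $(*,\sigma)_{\le\la}$ and
$(*,\tau)_{\le\la}$ are distinct $\la$-successors of $v$. By Lemma
\ref{succ}, the images of $c(*,I)$ under $\p_\sigma$ and $\p_\tau$ differ
at level $\la$.
\end{proof}

Recall that $M$ is \emph{finite $\mathcal J$-above} if each element lies
$\mathcal J$-below only finitely many others. Such a semigroup is stable.
Let $\hJ(m)$ be the largest number of steps in a $<_{\mathcal J}$-chain
from $m$ up to $I$, and put $h=\sup\hJ\le\omega$.

\begin{corollary}\label{fja}
If $M$ is finite $\mathcal J$-above, then $\Rh_Y(M^I)$ has a Zeiger
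embedding in a wreath product of $h+1$ permutation-reset monoids of full
transformations ($\omega$ of them if $h=\omega$), with the groups of
Theorem \ref{stab}(i). The factors are finite if $Y$ is finite. For
$\sigma\neq\tau$, the number of initial levels on which $\p_\sigma$ and
$\p_\tau$ agree is $\hJ(\sigma\wedge_{\mathcal L}\tau)$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{stab} with $f=\hJ$. An element of height $k>0$ is
$\mathcal J$-equivalent to some $ym$ with $y\in Y$ and $\hJ(m)<k$. So, for
finite $Y$, induction shows that there are finitely many elements of each
height. Each has finitely many lifts, and the finiteness claim of Theorem
\ref{scale} applies.
\end{proof}

The length function of this embedding is thus exactly that of the Holonomy
Theorem \cite[Theorem 6.1]{RS} for $\hJ$. The embedding of \cite{RS}
realizes a refinement of it with twice as many levels.

\section{Finite factors and optimality}

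Suppose that $S$ has a Zeiger embedding over an ordinal $\delta$, and
identify $S$ with its image. Let $d(\sigma)$ be the first level at which
two elements of $X\sigma$ differ, with $d(\sigma)=\delta$ if
$|X\sigma|=1$.

\begin{lemma}\label{depth}
\begin{itemize}
\item[(i)] $d(\xi\sigma\tau)\ge d(\sigma)$. If $d(\sigma)=\delta$, then
$\sigma$ is a right zero.
\item[(ii)] If $d(\sigma\tau)=d(\sigma)=\la<\delta$, then $\tau$ acts on
$X\sigma$ by replacing the common part before $\la$ by a fixed word,
applying a fixed permutation at level $\la$, and leaving the later letters
unchanged. In particular, $\tau$ is injective on $X\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. In (ii), the local map $\tau_{x,\la}$ is the same for
all $x\in X\sigma$. It is not constant, since $d(\sigma\tau)=\la$. Now use
the Zeiger property.
\end{proof}

\begin{example}
Theorem \ref{main} requires linear orders which are not well ordered. Let
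$M$ be left simple without idempotents, for instance the dual of a
Baer--Levi semigroup \cite[Section 8.1]{CP}. Then $S\cong M^I$, and
Theorem \ref{main} applies. It is not covered by the stable case: $m^2\Jo
m$, but $m=mu$ with $u\in Mm$ would make $u$ idempotent. In an embedding
over an ordinal $\delta$, the function $d$ would take a single value on
$M$, less than $\delta$. Choose $u,m\in M$ with $um=m$. Then $u^2m=um$,
and Lemma \ref{depth}(ii) gives $u^2=u$, a contradiction.
\end{example}

We next find the exact range of the embedding with finite factors.

\begin{theorem}\label{finite}
If $Y$ is finite, the following are equivalent:
\begin{itemize}
\item[(i)] for every $m\in M$ which is not a right zero, the set
$T(m)=\{u\in M^I: um\Lo m\}$ is finite;
\item[(ii)] $\Rh_Y(M^I)$ has a Zeiger embedding over some
$\delta\le\omega$ with all $X_\la$ finite.
\end{itemize}
In that case each $G_\la$ can be taken to be trivial or a maximal subgroup
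of $M$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii). The identity $e$ of a bicyclic subsemigroup is not
a right zero and has $T(e)$ infinite. So $M$ has no such subsemigroup.

Let $\sigma=(m_k\lL\dots\lL m_0)\in S$ not be a right zero. We claim that
only finitely many $\rho\in S$ satisfy $\rho\ge_{\mathcal J}\sigma$. No
element of the classes $L_{m_i}$ is a right zero. Hence these classes
$L_{m_i}=T(m_i)m_i$ are finite, and so is
\[
F=Y\cup\bigcup_{i=0}^k\ \bigcup_{m\in L_{m_i}}T(m).
\]
Let $\sigma=\xi\rho\tau$ and $\rho=(y_n\lL I)\cdots(y_1\lL I)$. By Lemma
\ref{left}(ii), the elements $\oo\tau,\ y_1\oo\tau,\ y_2y_1\oo\tau,\dots$
descend through the classes $L_{m_i}$, changing class at most $k$ times.
So each $y_j\cdots y_1$ is a product of at most $2k+1$ elements of $F$.
The terms of $\rho$ are distinct products of this form, and the claim
follows.

As $S$ is countable, its $\mathcal J$-classes other than that of the right
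zeros are therefore finite, and they can be listed in order type at most
$\omega$ so that each comes after all those above it. Use this order, with
the right zeros last, in the scale constructed for Theorem \ref{main}.
After deleting the level of the right zeros, we are left with at most
$\omega$ levels, each with $g^{-1}(\la)$ finite. Theorem \ref{scale} gives
(ii) and the final claim.

(ii) $\Rightarrow$ (i). We show by induction that
$S_n=\{\sigma: d(\sigma)\le n\}$ is finite for $n<\delta$, starting from
$S_{-1}=\emptyset$. Let $d(\sigma)=n$. Write $\sigma$ as a product of
generators, and let $\rho$ be the shortest prefix with $d(\rho)=n$. Then
$\rho$ is the identity or is an element of $S_{n-1}$ times a generator. By
Lemma \ref{depth}(ii), $\sigma$ is determined by $\rho$, a word of length
$n$, and a permutation of $X_n$. So $S_n$ is finite.

If $m$ is not a right zero, then $n=d(\wh m)<\delta$. If $u\in T(m)$, say
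$aum=m$, then $\wh a\,\wh u\,\wh m=\wh m$ by Lemma \ref{left}(iii). Hence
$\wh u\in S_n$, and $T(m)$ is finite.
\end{proof}

Condition (i) is strictly weaker than being finite $\mathcal J$-above. It
holds in every right cancellative monoid with finitely many units, and in
every such monoid with a zero adjoined.

The remaining results show that the number of levels and the groups cannot
be reduced.

\begin{theorem}\label{regular}
Let $M$ be regular with no bicyclic subsemigroup. Let $P$ be the poset of
$\mathcal J$-classes of $M^I$, omitting the class of right zeros if there
is one. Then $\Rh_Y(M^I)$ has a Zeiger embedding over an ordinal $\delta$
if and only if there is a strictly order-reversing map $P\to\delta$. In
particular, if $M^I$ has finite $\mathcal J$-height $h$, the least number
of levels is $h$ when $M$ has a right zero, and $h+1$ otherwise.
\end{theorem}

\begin{proof}
By Lemma \ref{stable}, $M$ is stable. Given such a map, extend it by
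sending the right zeros to $\delta$. Take the embedding of Theorem
\ref{stab} and delete the level of the right zeros, as Theorem \ref{scale}
allows. Unused levels receive one-letter alphabets.

Conversely, take a Zeiger embedding over $\delta$. By Lemmas \ref{reg}(i)
and \ref{depth}(i), $J_m\mapsto d(\wh m)$ is a well defined map
$P\to\delta$. Let $J<J'$, and take idempotents $e'\in J'$ and
$e_0=ae'b\in J$. Then $e=e'be_0ae'$ is an idempotent of $J$ with
$e=ee'=e'e$. Put $\epsilon'=\wh{e'}$ and
$\epsilon=\epsilon'\wh e\epsilon'$. These are distinct idempotents with
$\epsilon=\epsilon\epsilon'=\epsilon'\epsilon$. Choose $x$ with
$x\epsilon\ne x\epsilon'$. These two elements of $X\epsilon'$ have the
same image under $\epsilon$. By Lemma \ref{depth},
$d(\epsilon)=d(\epsilon'\epsilon)>d(\epsilon')$.
\end{proof}

In terms of $h$ alone, Corollary \ref{fja} is sharp even without the
Zeiger property.

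\begin{proposition}\label{worst}
Let $2\le h<\omega$ and
$M=\langle a\mid a^h=a^{h+1}\rangle\times\mathbb Z/2\mathbb Z$. Then $M^I$
has $\mathcal J$-height $h$, and $\Rh_Y(M^I)$ embeds in no wreath product
of $h$ permutation-reset monoids.
\end{proposition}

\begin{proof}
The element $(a^i,j)$ has height $i$ for $1\le i\le h$. Let $\p$ belong to
a wreath product with $n\geq1$ levels and satisfy $\p^k=\p^{k+1}$ for some
$k$. We claim that $\p^n=\p^{n+1}$, and that either $\p^{n-1}=\p^n$ or
$\p^n$ is constant.

The local map at the first level is $\Id$ or a constant, which settles the
case $n=1$. Let $n>1$. If that local map is $\Id$, induction applied to
the sequences with each given first letter yields $\p^{n-1}=\p^n$. If it
is constant with value $z$, let $\psi$ be the restriction of $\p$ to the
sequences starting with $z$. Then $\p^{j+1}=\p\psi^j$, and the claim for
$\psi$ gives the claim for $\p$.

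Now a lift $\alpha$ of $(a,0)$ satisfies
$\alpha^{h-1}\ne\alpha^h=\alpha^{h+1}$, by Lemma \ref{left}(iii). With $h$
levels, $\alpha^h$ would be constant and hence a right zero. But $M$ has
no right zero.
\end{proof}

For finite wreath products, the following is a lemma of \cite{HH}.

\begin{proposition}
In any Zeiger embedding of $\Rh_Y(M^I)$, every subgroup $H$ of $M$ embeds
in some $G_\la$.
\end{proposition}

\begin{proof}
We may assume that $H$ is nontrivial. Let $\epsilon$ lift its identity. By
Lemma \ref{left}(ii), the elements of $\epsilon S\epsilon$ lying over $H$
form a group $H'\cong H$. Choose $\alpha\in H'$ and $x\in X\epsilon$ with
$x\alpha\ne x$, and let $\la$ be the first level at which they differ. If
some element of $X\epsilon$ first differed from $x$ at $\mu<\la$, then
$\epsilon_{x,\mu}$, and hence $\alpha_{x,\mu}$, would not be constant.
This would force $\alpha_{x,\la}=\Id$, which is false. So all elements of
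$X\epsilon$ agree before $\la$. As $\epsilon_{x,\la}$ is not constant,
$\beta\mapsto\beta_{x,\la}$ is a homomorphism $H'\to G_\la$. It is
injective by the Zeiger property.
\end{proof}

\section{Free Burnside monoids}

For $p,q\ge1$, let $B_Y(p,q)$ be the free semigroup on $Y$ in the variety
defined by $x^{p+q}=x^p$. By \cite[Lemma 9.1]{RS}, the monoid $B^I_Y(p,q)$
is isomorphic to $\Rh_Y(B_Y^I(p,q))$. Our results therefore apply to it
directly, with no information needed on the size of its
$\mathcal J$-classes.

\begin{corollary}
For all $p,q\ge1$, the monoid $B_Y^I(p,q)$ has a Zeiger embedding in which
every group is trivial or a maximal subgroup of $B_Y(p,q)$. If $p=1$ and
$2\le|Y|<\omega$, the least number of levels of a Zeiger embedding of
$B_Y^I(p,q)$, with arbitrary groups, is $|Y|+1$.
\end{corollary}

\begin{proof}
A periodic semigroup has no bicyclic subsemigroup, so Theorem \ref{main}
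gives the first claim. The semigroup $B_Y(1,q)$ is completely regular. By
Clifford's theorem, its $\mathcal J$-classes form its greatest semilattice
image, which is the free semilattice on $Y$. Hence $h=|Y|$. There is no
right zero, because $B_Y(1,q)$ maps onto the left zero semigroup on $Y$.
Now apply Theorem \ref{regular}.
\end{proof}

\end{document}
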